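\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\newcommand{\id}{\operatorname{id}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PU}{\operatorname{PU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Diag}{\operatorname{Diag}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\title{Products of involutions in unitary groups over general fields}
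\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $h$ be a Hermitian form of dimension $n\geq 3$ and Witt index $\nu\geq 1$, over an infinite field of characteristic not $2$.

We prove that every element of the simple group $\PSU(h)$ is a product of $\lceil (n-1)/\nu\rceil+2$ involutions, and that every element of $\SU(h)$ is a product of $\lceil n/\nu\rceil+2$ involutions if $n>2\nu$. Both bounds are shown to be optimal for all values of $n$ and $\nu$. Hence, unlike the finite simple groups, the simple classical groups over general fields have unbounded involution width. Their commutator width is shown to be unbounded too.

In contrast, four involutions suffice in the commutator subgroup of an isotropic orthogonal group. Four is also the exact width of $\PU(p,q)$ when $p,q\geq 1$ and $p+q\geq 3$; for $\PU(p,1)$ this improves the bound of eight obtained by Paupert and Will.
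\end{abstract}

\section{Introduction}

\subsection{The problem}

By an involution of a group $G$ we mean an element whose square is the identity. As in \cite{dSP1}, a product of $k$ involutions of $G$ is called \textbf{$k$-reflectional} in $G$. The \textbf{involution width} $\ell(G)$ is the least $k$ for which all the elements of $G$ are $k$-reflectional.

For many classical groups, a small absolute number of involutions is enough, whatever the field and the dimension. Two suffice in an orthogonal group (Wonenburger \cite{Wonenburger}), and four for the matrices of determinant $\pm1$ (Gustafson, Halmos and Radjavi \cite{GHR}). For symplectic groups over infinite fields of characteristic not $2$, de Seguins Pazzis \cite{dSP1} proved that four suffice in dimension $4k$ and five in dimension $4k+2\geq 6$, and he took up finite fields in \cite{dSP2}. Malcolm \cite{Malcolm} proved that $\ell(G)\leq 4$ for every non-abelian finite simple group $G$.

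The unitary groups are the main family missing from this picture, and the results we know of concern special fields. Finite fields are covered by Malcolm's theorem. Over the complex numbers, Radjavi \cite{Radjavi} showed that a unitary matrix of determinant $\pm 1$ is a product of four unitary involutions. Paupert and Will \cite{PW} proved that $\ell(\PU(2,1))=4$ and that $\ell(\PU(p,1))\leq 8$ for $p\geq 3$. The commutator subgroups of orthogonal groups, which are not covered by Wonenburger's theorem, were studied by Kn\"uppel and Thomsen \cite{KT}.

All this suggests that some absolute constant should work in every simple classical group. We will show that no such constant exists, and we will compute the bound that takes its place.

Throughout, fields are infinite and of characteristic not $2$, and the forms that define our groups are nondegenerate. Let $\K/\F$ be a quadratic extension, and $h$ be a Hermitian form over $\K$ of dimension $n\geq 3$ and Witt index $\nu\geq 1$. The quotient $\PSU(h)$ of $\SU(h)$ by its scalars is then a simple group \cite{Dieudonne}.

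\subsection{Main results}

\begin{theo}[Main theorem]\label{theo:main}
Let $h$ be a Hermitian form of dimension $n\geq 3$ and Witt index $\nu\geq 1$.
\begin{enumerate}[(a)]
\item If $n>2\nu$, then $\ell(\SU(h))\leq \left\lceil \dfrac{n}{\nu}\right\rceil+2$.
\item In all cases, $\ell(\PSU(h))\leq \left\lceil \dfrac{n-1}{\nu}\right\rceil+2$.
\item For every pair $(n,\nu)$ to which it applies, each of these bounds is attained by some form $h$, with $\F$ a purely transcendental extension of $\R$.
\end{enumerate}
\end{theo}

For example, in Witt index $1$ the optimal bounds are $n+2$ and $n+1$. The elements that we use in point (c) are very simple: a scalar in $\SU(h)$, and a quasi-reflection multiplied by a scalar in $\PSU(h)$.

Large widths do not occur in orthogonal groups, nor over the real field.

\begin{theo}\label{theo:four}
\begin{enumerate}[(a)]
\item Let $b$ be an isotropic symmetric bilinear form of dimension at least $3$, and $\Omega(b)$ be the kernel of the spinor norm in $\operatorname{SO}(b)$. Then $\ell(\Omega(b))\leq 4$.
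\item Let $p,q$ be positive integers with $p+q\geq 3$. Then $\ell(\PU(p,q))=4$.
\end{enumerate}
\end{theo}

Our examples also bear on other length problems. In a non-abelian finite simple group every element is a commutator \cite{LOST}. Our last theorem shows that this fails for simple unitary groups even up to a bounded number of factors. It also shows that the theorem of \cite{dSP1} has no analogue for the twisted forms of the symplectic group, that is, for the unitary groups of quaternionic Hermitian forms.

\begin{theo}\label{theo:words}
Let $n>2\nu\geq 2$.
\begin{enumerate}[(a)]
\item There is a Hermitian form $h$ of dimension $n$ and Witt index $\nu$, and an element of $\PSU(h)$ that is not a product of fewer than $n/(4\nu)$ commutators. More generally, if $\mathbf{w}$ is a group word of length $l>0$ whose exponent sums all vanish, this element is not a product of fewer than $n/(l\nu)$ values of $\mathbf{w}^{\pm1}$.
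\item There is a Hermitian form of dimension $n$ and Witt index $\nu$ over a quaternion division algebra, endowed with its standard involution, whose unitary group contains an element that is not a product of fewer than $n/\nu$ involutions.
\end{enumerate}
\end{theo}

Theorem \ref{theo:main} gives the worst case over all fields; it does not compute the width of each individual group. We do not treat anisotropic forms, nor the group $\SU(h)$ when $n=2\nu$.

\subsection{Structure of the article}

Section \ref{section:review} recalls the block structure of a unitary group.

The upper bounds of Theorem \ref{theo:main} are proved in Section \ref{section:pullback}. We combine two known ideas: the space-pullback technique of \cite{dSP1}, and the Gauss decompositions of Sourour \cite{Sourour} and of Ellers and Gordeev \cite{EG}. The additional difficulty is the anisotropic kernel, whose dimension is $n-2\nu$. We show that each involution can be made to clear $\nu$ of these dimensions. The upper bounds of Theorem \ref{theo:four} are proved in Section \ref{section:four}.

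Section \ref{section:signatures} contains our main new tool, which shows that one cannot do better. Over a field of iterated Laurent series, we attach to a unitary transformation $n-2\nu$ integer-valued measures on the unit circle. These are residual versions of the classical Krein signature. We prove that, up to a half-turn of the circle, multiplying by an involution changes at most $\nu$ of them.

All the lower bounds are derived in Section \ref{section:examples}.

\section{A review of unitary transformations}\label{section:review}

\subsection{Additional notation}

We write $x\mapsto\bar x$ for the conjugation of $\K/\F$, and we fix $\theta\in\K\smallsetminus\{0\}$ with $\bar\theta=-\theta$. Forms are linear in the second variable, and a star denotes an adjoint. We write $g\sim g'$ when $g$ and $g'$ are conjugate in $\U(h)$. Conjugation in $\U(h)$ preserves the property of being $k$-reflectional in $\SU(h)$ or in $\PSU(h)$.

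Set $e:=n-2\nu$. We identify the underlying space with $V=\K^\nu\oplus V_0\oplus\K^\nu$, where $V_0$ has dimension $e$ and carries an anisotropic form $h_0$, and
$$h\bigl((x,x_0,y),(x',x_0',y')\bigr)=x^\star y'+h_0(x_0,x_0')+y^\star x'.$$
The first and last summands, denoted by $L$ and $L'$, are maximal totally isotropic subspaces. We write $g_{ij}$ for the blocks of an endomorphism $g$ of $V$.

\subsection{Basics}

The following are elements of $\U(h)$:
$$[m,g_0]:=\begin{bmatrix} m&0&0\\0&g_0&0\\0&0&(m^\star)^{-1}\end{bmatrix},\quad
w:=\begin{bmatrix}0&0&I\\0&1&0\\I&0&0\end{bmatrix},\quad
u(B,C):=\begin{bmatrix}I&-B^\star&C\\0&1&B\\0&0&I\end{bmatrix}.$$
Here $m\in\GL_\nu(\K)$, $g_0\in\U(h_0)$, and $B:\K^\nu\to V_0$ and $C$ satisfy
\begin{equation}\label{eq:BC}
C+C^\star+B^\star B=0.
\end{equation}
The elements $[m,g_0]$ form a group $M$, and the elements $u(B,C)$ form a group $N$. The stabilizer of $L$ is $MN$, and the stabilizer of the pair $(L,L')$ is $M$. The group $N$ acts simply transitively on the totally isotropic complements of $L^\bot$. We set $u^-(B,C):=w\,u(B,C)\,w$ and $N^-:=wNw$.

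Note that $\det[m,g_0]=\det g_0\cdot\det m/\overline{\det m}$. If $A\in\GL_\nu(\K)$ is Hermitian and $s\in\U(h_0)$ is an involution, then
\begin{equation}\label{eq:pullback}
w[A,s]\cdot w[m,g_0]=[A^{-1}m,\,sg_0].
\end{equation}
In particular, $w[A,s]$ is an involution. Its determinant is $(-1)^\nu\det s$.

\begin{lemma}\label{lemma:cells}
Let $g\in\U(h)$.
\begin{enumerate}[(i)]
\item If $g_{11}$ is invertible, then $g\in N^-\,[g_{11},\,g_{22}-g_{21}g_{11}^{-1}g_{12}]\,N$.
\item If $g_{31}$ is invertible, then $g\in Nw\,[g_{31},\,g_{22}-g_{21}g_{31}^{-1}g_{32}]\,N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), $gL$ is a totally isotropic complement of $(L')^\bot$. Hence $gL\in N^-L$, so that $g\in N^-MN$, and a block computation gives the middle factor. For (ii), apply (i) to $wg$.
\end{proof}

\begin{Def}
The element $[m,g_0]$ is \textbf{regular} if the characteristic polynomials of $m$, $g_0$ and $(m^\star)^{-1}$ are pairwise coprime. It is \textbf{split} if $m$ has $\nu$ distinct eigenvalues in $\K$.
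\end{Def}

For given $m$ and $g_0$, the element $[\xi m,g_0]$ is regular for all but finitely many $\xi\in\F^\times$.

\begin{lemma}\label{lemma:regular}
If $\mu\in M$ is regular, then every element of $\mu N$ or of $N^-\mu$ is conjugate to $\mu$.
\end{lemma}

\begin{proof}
Let $\mu=[m,g_0]$ and $g\in\mu N$, and let $p$ be the characteristic polynomial of $(m^\star)^{-1}$. Then $\Ker p(g)$ is a complement of $L^\bot$. It is totally isotropic, because $p$ is coprime with the characteristic polynomial of $m$. Conjugating $g$ by an element of $N$, which preserves the coset $\mu N$, we can therefore assume that $g$ stabilizes $L'$. Then $g=\mu$. The case of $N^-\mu=\mu N^-$ is symmetric.
\end{proof}

If $m$ has $\nu$ distinct eigenvalues in $\F$, it is similar to a diagonal matrix $\Delta$ over $\F$. For any involutions $s_1,s_2$ of $\U(h_0)$, formula \eqref{eq:pullback} then yields a product of two involutions:
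\begin{equation}\label{eq:two}
[m,s_1s_2]\sim w[I,s_1]\cdot w[\Delta,s_2].
\end{equation}

\subsection{Extra lemmas}

The first lemma is classical; point (i) is Wall's parametrization \cite{Wall}.

\begin{lemma}\label{lemma:wall}
\begin{enumerate}[(i)]
\item Let $r\in\U(h_0)$ with $\rk(r-1)\leq d$. Then $r=1+BC^{-1}B^\star$ for some $B:\K^d\to V_0$ and $C\in\GL_d(\K)$ that satisfy \eqref{eq:BC}. If $\rk(r-1)\leq 1$, the matrix $C$ can be taken diagonal.
\item Let $y,y'$ be distinct elements of $\U(h_0)$. There is $r\in\U(h_0)$ with $\rk(r-1)=1$ and $\rk(ry-y')<\rk(y-y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $B_0$ be an isomorphism from some $\K^{d_0}$ onto $\im(r-1)$. Since $\Ker(r-1)=\Ker B_0^\star$, we have $r=1+B_0C_0^{-1}B_0^\star$ for some invertible $C_0$. The identity $r^\star r=1$ is equivalent to \eqref{eq:BC} for $(B_0,C_0)$. Take $B:=(B_0,0)$ and $C:=C_0\oplus\theta I$.

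(ii) We can assume that $y'=1$. Choose $x$ such that $x':=yx-x$ is non-zero, and set $c:=h_0(x',yx)$. Then $c+\bar c=h_0(x',x')\neq 0$. Hence $r:=1-x'c^{-1}h_0(x',-)$ is unitary. It maps $yx$ to $x$, and it fixes $\Ker(y-1)$ pointwise because this space is orthogonal to $x'$.
\end{proof}

\begin{theo}[Sourour \cite{Sourour}]\label{theo:sourour}
Let $m\in\GL_\nu(\K)$ be non-scalar, and let $\beta_1,\dots,\beta_\nu,\gamma_1,\dots,\gamma_\nu$ be elements of $\K$ whose product is $\det m$. Then $m=m_1m_2$, where $m_1$ has the eigenvalues $\beta_l$ and $m_2$ has the eigenvalues $\gamma_l$.
\end{theo}

We will use freely that, in an infinite field, every non-zero element is a product of $\nu$ distinct elements.

\section{The space-pullback technique with an anisotropic kernel}\label{section:pullback}

\subsection{Clearing the anisotropic kernel}

When $e\geq 1$, we fix an involution $s\in\U(h_0)$ of determinant $(-1)^\nu$, namely the identity or a reflection. All the involutions $w[A,s]$ then belong to $\SU(h)$.

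\begin{prop}\label{prop:clear}
Assume that $e\geq 1$, and let $j\geq 1$. Let $\mu=[m,g_0]\in\SU(h)$ be regular and split, with $\rk(g_0-s^j)\leq j\nu$. Then $\mu$ is $(j+2)$-reflectional in $\SU(h)$.
\end{prop}

\begin{proof}
We use induction on $j$. Applying Lemma \ref{lemma:wall}(ii) at most $\nu$ times, we find $r\in\U(h_0)$ such that $\rk(r-1)\leq\nu$ and $\rk(rg_0-s^j)\leq (j-1)\nu$. Thus $g_0':=srg_0$ satisfies
$$\rk(g_0'-s^{j-1})\leq (j-1)\nu.$$
Write $r=1+BC^{-1}B^\star$ as in Lemma \ref{lemma:wall}(i), with $d=\nu$.

Let $\widetilde m$ be any matrix similar to $m$. By Lemmas \ref{lemma:regular} and \ref{lemma:cells}(ii),
$$\mu\sim u^-(B,C)\,[\widetilde m,g_0]\in Nw\,[C\widetilde m,rg_0]\,N.$$
Hence $\mu$ is conjugate to an element $g$ of $w[C\widetilde m,rg_0]N$. For any invertible Hermitian matrix $A$, the involution $a:=w[A,s]$ pulls $gL$ back to $L$, and \eqref{eq:pullback} gives
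$$ag\in\mu'N,\qquad\text{where } \mu':=[A^{-1}C\widetilde m,\,g_0']\in\SU(h).$$

We now choose $A$ and $\widetilde m$. If $\nu\geq 2$, take $A$ such that $A^{-1}C$ is not scalar; if $\nu=1$, take $A=1$. Write $\delta:=\det(A^{-1}Cm)$ as a product of distinct elements $\lambda_1,\dots,\lambda_\nu$ of $\K$. If $j=1$, then $g_0'=1$, and $\det\mu'=1$ forces $\delta\in\F$; in that case we take the $\lambda_l$ in $\F$.

By Theorem \ref{theo:sourour}, or trivially if $\nu=1$, we can write $A^{-1}C=m'\widetilde m^{-1}$, where $m'$ has the eigenvalues $\lambda_l$ and $\widetilde m$ has those of $m$. Since $\mu$ is split, $\widetilde m$ is indeed similar to $m$. With these choices, $\mu'=[m',g_0']$ is split. Multiplying $A$ by a suitable element of $\F^\times$, we make $\mu'$ regular as well, and then $ag\sim\mu'$.

If $j=1$, then $\mu'$ is $2$-reflectional in $\SU(h)$, by \eqref{eq:two} with $s_1=s_2=s$. If $j>1$, then $\mu'$ is $(j+1)$-reflectional by induction. In both cases, $g=a(ag)$ is $(j+2)$-reflectional, and so is $\mu$.
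\end{proof}

\subsection{A Gauss decomposition}

\begin{lemma}\label{lemma:gauss}
Let $g\in\U(h)$ be non-scalar. There is $\varphi\in\U(h_0)$ with the following property. For every $r\in\U(h_0)$ with $\rk(r-1)\leq 1$, the element $g$ is conjugate to an element of $N^-[m,r\varphi]N$ for some $m$, which is non-scalar if $\nu\geq 2$.
\end{lemma}

\begin{proof}
An element that stabilizes all the maximal totally isotropic subspaces lies in $M$ and commutes with $N$. Since $[m,g_0]$ conjugates $u(B,C)$ to $u(g_0Bm^\star,mCm^\star)$, such an element is scalar. After a conjugation, we can thus assume that
$$d:=\nu-\dim(L\cap gL)\geq 1.$$

Let $w_d\in\U(h)$ exchange the first $d$ basis vectors of $L$ with those of $L'$, and fix the other basis vectors and $V_0$. By maximality, $gL\cap L^\bot=gL\cap L$, so $h$ induces a perfect pairing between $L/(L\cap gL)$ and $gL/(L\cap gL)$. By Witt's theorem, some element of $MN$ maps $gL$ to $w_dL$. After conjugating by it, we have $g\in w_d[m_0,\varphi]N$ for some $m_0$ and $\varphi$.

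Given $r$, write $r=1+BC^{-1}B^\star$ as in Lemma \ref{lemma:wall}(i), with $C$ diagonal of size $d$. Set $u:=u\bigl((B,0),C\oplus 0\bigr)$. The upper-left $2$-by-$2$ block part of $uw_d$ is
$$\begin{bmatrix} C\oplus I&-(B,0)^\star\\ (B,0)&1\end{bmatrix}.$$
By Lemma \ref{lemma:cells}(i), $uw_d\in N^-[C\oplus I,r]N$. Hence $ugu^{-1}\in N^-[m,r\varphi]N$, with $m:=(C\oplus I)m_0$.

Finally, let $X:=\Diag(\xi,1,\dots,1)$, where $\xi\in\F\smallsetminus\{0,1,-1\}$. Replacing $(B,C)$ with $(BX,XCX)$ leaves $r$ unchanged and multiplies the first row of $m$ by $\xi^2$. If $\nu\geq 2$, one of the two choices gives a non-scalar $m$.
\end{proof}

\begin{lemma}\label{lemma:factor}
Let $g$ be conjugate to an element of $N^-[m,g_0]N$, and let $g_0=g_1g_2$ in $\U(h_0)$. Then $g$ is the product of conjugates of two regular split elements $[m_1,g_1]$ and $[m_2,g_2]$, where the eigenvalues of $m_1$ lie in $\F$. If $\det m\in\F$, and if $m$ is non-scalar or $\nu=1$, the eigenvalues of $m_2$ can be taken in $\F$ too.
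\end{lemma}

\begin{proof}
Factor $m=m_1m_2$ with distinct eigenvalues as required. This is possible by Theorem \ref{theo:sourour} if $m$ is non-scalar, and with diagonal matrices otherwise. Replacing $(m_1,m_2)$ with $(\xi m_1,\xi^{-1}m_2)$ for a suitable $\xi\in\F^\times$ makes both elements regular. Now $g$ is conjugate to an element of $\bigl(N^-[m_1,g_1]\bigr)\bigl([m_2,g_2]N\bigr)$, and Lemma \ref{lemma:regular} applies.
\end{proof}

\subsection{Proof of points (a) and (b) of Theorem \ref{theo:main}}

In terms of $e$, the two bounds read $\lceil e/\nu\rceil+4$ and $\lceil (e-1)/\nu\rceil+4$. Let $g\in\SU(h)$. Then $g$ is conjugate to an element of $N^-[m,g_0]N$ for some $m$ and $g_0$: this is obvious if $g$ is scalar, and follows from Lemma \ref{lemma:gauss} otherwise.

Assume that $e\geq 1$, and that $\rk(g_0-s^j)\leq j\nu$ for some $j\geq 1$. Apply Lemma \ref{lemma:factor} with $g_1=1$. The first factor is $2$-reflectional in $\SU(h)$ by \eqref{eq:two}. The second one then has determinant $1$, and it is $(j+2)$-reflectional by Proposition \ref{prop:clear}. Hence $g$ is $(j+4)$-reflectional in $\SU(h)$. The assumption always holds for $j=\lceil e/\nu\rceil$, which proves (a).

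For (b), we can assume that $g$ is non-scalar.

If $e\geq 2$, set $j:=\lceil(e-1)/\nu\rceil$. By Lemma \ref{lemma:wall}(ii), we can choose $r$ in Lemma \ref{lemma:gauss} so that $g_0=r\varphi$ satisfies $\rk(g_0-s^j)\leq e-1\leq j\nu$. The above argument applies.

If $e\leq 1$, we choose $r:=\varphi^{-1}$, so that $g_0=1$ and $\det m\in\F$. By Lemma \ref{lemma:factor}, $g$ is a product of two conjugates of elements $[\Delta,1]$, with $\Delta$ diagonal over $\F$. For $e=1$, these are $2$-reflectional in $\SU(h)$ by \eqref{eq:two}. For $e=0$, we write $[\Delta,1]=w[-\theta I,1]\cdot w[\theta\Delta,1]$; both factors have determinant $1$ and square $-\id$, so they yield involutions of $\PSU(h)$. In both cases, the class of $g$ is $4$-reflectional. \qed

\section{Two cases where four involutions suffice}\label{section:four}

\subsection{Orthogonal groups}

We prove Theorem \ref{theo:four}(a). Split off one hyperbolic plane, and use the notation of Section \ref{section:review} with $\K=\F$, the trivial conjugation and $\nu=1$. The form $b_0$ on $V_0\neq\{0\}$ may now be isotropic, but Lemmas \ref{lemma:cells} and \ref{lemma:regular} and formula \eqref{eq:pullback} hold with the same proofs. The elements of $N$ and $N^-$ are squares, so they belong to $\Omega(b)$.

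Let $g\in\Omega(b)$. The pairing between $gL$ and the isotropic vector $(-b_0(x,x)/2,x,1)$ is a non-zero polynomial function of $x\in V_0$. So some isotropic line is orthogonal to neither $L$ nor $gL$. After a conjugation by an element of $N$, we can take it to be $L'$. Then $g\in N^-[m,g_0]N$, with $[m,g_0]\in\Omega(b)$ and $\det g_0=1$.

By Wonenburger's theorem \cite{Wonenburger}, $g_0$ is a product of two involutions of $\operatorname{O}(b_0)$. If both have determinant $-1$, append two equal reflections. Otherwise both have determinant $1$, and we write each one as the product of a reflection that commutes with it and of another involution. In both cases,
$$g_0=s_1s_2s_3s_4,\quad\text{with involutions $s_l$ of determinant $-1$.}$$

For $A\in\F^\times$, the element $w[A,1]$ is the reflection along $(1,0,-A)$, and its spinor norm takes all values as $A$ varies. We can therefore choose $A_1,A_2,A_3$ such that $w[A_l,s_l]\in\Omega(b)$ for $l\leq 3$. Define $A_4$ by $A_1^{-1}A_2A_3^{-1}A_4=m$. Then $[m,g_0]=\mu_1\mu_2$, where
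$$\mu_1:=w[A_1,s_1]\cdot w[A_2,s_2]\quad\text{and}\quad\mu_2:=w[A_3,s_3]\cdot w[A_4,s_4],$$
and the fourth involution must belong to $\Omega(b)$ too. Multiplying $A_2$ by a suitable square and $A_4$ by its inverse, we make $\mu_1$ and $\mu_2$ regular. By Lemma \ref{lemma:regular}, $g$ is a product of conjugates of $\mu_1$ and $\mu_2$ in $\operatorname{O}(b)$. As $\Omega(b)$ is normal in that group, $g$ is $4$-reflectional in $\Omega(b)$. \qed

\subsection{Real unitary groups}

We prove the upper bound of Theorem \ref{theo:four}(b). Here $\K/\F=\C/\R$, and $h_0$ is definite. Let $g\in\U(h)$ be non-scalar; after rescaling, $\det g=1$. Choose $r$ in Lemma \ref{lemma:gauss} such that $g_0:=r\varphi$ has determinant $1$. Then $\det m\in\R$. By Radjavi's theorem \cite{Radjavi}, quoted in the introduction, $g_0=s_1s_2s_3s_4$ for some involutions $s_l\in\U(h_0)$. Apply Lemma \ref{lemma:factor} with $g_1:=s_1s_2$ and $g_2:=s_3s_4$, and with real eigenvalues in both factors. By \eqref{eq:two}, $g$ is $4$-reflectional in $\U(h)$. \qed

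\section{Residual signatures}\label{section:signatures}

\subsection{The field and the form}\label{section:field}

Let $e\geq 1$ and $\nu\geq 1$. In this section,
$$\F=\R((t_1))\cdots((t_e)),\qquad \K=\F(i),\qquad h=\langle t_1,\dots,t_e\rangle\perp\nu\,\langle 1,-1\rangle.$$
The field $\K$ carries a Henselian valuation $v$, with value group $\Gamma=\Z^e$ and residue field $\C$. The \textbf{type} of an element of $\F^\times$ is the class of its valuation in $\Gamma/2\Gamma$. The types of $t_1,\dots,t_e$ are distinct and non-zero.

Up to a square, each element of $\F^\times$ equals $\pm t^\gamma$ for a unique sign and a unique $\gamma\in\{0,1\}^e$. Given a diagonalization of a possibly degenerate Hermitian form $f$, let $\sg_\gamma(f)$ be the number of entries in the square class of $t^\gamma$, minus the number of entries in that of $-t^\gamma$.

These integers depend only on $f$, which is a case of Springer's theorem. Indeed, for each $\varepsilon\in\{\pm1\}^e$ there is an ordering of $\F$ in which $t_j$ has sign $\varepsilon_j$. The signature of $f$ for this ordering is $\sum_\gamma\varepsilon^\gamma\sg_\gamma(f)$, and these $2^e$ sums determine the $\sg_\gamma(f)$. The ordering with $\varepsilon=(1,\dots,1)$ also shows that $h$ has Witt index $\nu$.

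We write $\sg_j$ for $\sg_\gamma$ when $t^\gamma=t_j$. Thus $\sg_j(h)=1$ for $1\leq j\leq e$. The function $\sg_j$ is additive on orthogonal sums, and it vanishes on hyperbolic forms. If $f$ is nondegenerate and $W$ is any subspace, then
\begin{equation}\label{eq:split}
\sg_j(f)=\sg_j(f_{|W})+\sg_j(f_{|W^\bot}),
\end{equation}
as one sees by passing to $Z^\bot/Z$, where $Z:=W\cap W^\bot$. We identify a selfadjoint endomorphism $S$ of $V$ with the form $(x,y)\mapsto h(x,Sy)$.

\begin{lemma}\label{lemma:inverse}
For invertible selfadjoint endomorphisms $S$ and $S'$,
$$\sg_j(S)-\sg_j(S')=\sg_j(S-S')+\sg_j(S^{-1}-S'^{-1}).$$
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} to the form $S\perp(-S')$ on $V\oplus V$ and to the diagonal subspace, whose orthogonal is the set of all pairs $(S^{-1}x,S'^{-1}x)$.
\end{proof}

\subsection{The measures attached to a unitary transformation}

Let $\T\subset\C$ be the unit circle. ``For almost all $\omega$'' will mean for all but finitely many $\omega\in\T$.

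Let $g\in\U(h)$. The valuation extends uniquely to an algebraic closure of $\K$. Each eigenvalue of $g$ thus has a residue in $\C\cup\{\infty\}$, which is shared by its conjugates over $\K$. Grouping the generalized eigenspaces by residue gives a decomposition
$$V=\bigoplus_{\lambda\in\C\cup\{\infty\}}V_\lambda(g)$$
that is defined over $\K$. As $g^\star=g^{-1}$, the spaces $V_\lambda(g)$ and $V_{\lambda'}(g)$ are orthogonal unless $\lambda'=1/\bar\lambda$. Hence $V$ is the orthogonal sum of the spaces $V_\lambda(g)$ with $\lambda\in\T$ and of a space $V'$, in which $\bigoplus_{|\lambda|<1}V_\lambda(g)$ is totally isotropic of half the dimension.

\begin{Def}
For $1\leq j\leq e$, the $j$-th \textbf{residual signature} of $g$ is the function
$$\kappa^j_g:\lambda\in\T\longmapsto\sg_j\bigl(h_{|V_\lambda(g)}\bigr)\in\Z.$$
\end{Def}

This function has finite support, and it depends only on the conjugacy class of $g$. For all $z,\lambda\in\T$, it satisfies
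\begin{equation}\label{eq:kappa}
\sum_{\lambda'\in\T}\kappa^j_g(\lambda')=1,\qquad \kappa^j_{zg}(z\lambda)=\kappa^j_g(\lambda),\qquad \kappa^j_{g^{-1}}(\bar\lambda)=\kappa^j_g(\lambda).
\end{equation}

\begin{lemma}\label{lemma:calculus}
Let $f\in\C(X)$ be non-zero and real-valued on $\T$, away from its poles. Assume that no zero or pole of $f$ in $\C^\times$ is the residue of an eigenvalue of $g$. Then $f(g)$ is selfadjoint and invertible, and
$$\sg_j f(g)=\sum_{\lambda\in\T}\sgn\bigl(f(\lambda)\bigr)\,\kappa^j_g(\lambda).$$
\end{lemma}

\begin{proof}
No eigenvalue of $g$ is a zero or a pole of $f$, and $\bar f(1/X)=f(X)$. This gives the first statement. The form $f(g)$ is hyperbolic on $V'$.

Let $\lambda\in\T$ with $V_\lambda(g)\neq\{0\}$. On this space, $S:=f(g)/f(\lambda)$ is selfadjoint, and all its eigenvalues have residue $1$. By Hensel's lemma, $S$ is a square in each residue field of the finite-dimensional algebra $\F[S]$. Hence $S=T^2$ for some $T\in\F[S]$. As $T$ is selfadjoint, the form $f(g)$ is equivalent to $f(\lambda)h$ on $V_\lambda(g)$.
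\end{proof}

\subsection{Comparing two transformations}

For $\omega\in\T$, the homography
$$f_\omega(X):=i\,\frac{\omega+X}{\omega-X}$$
maps $\T$ onto $\R\cup\{\infty\}$. Given $g,g'\in\U(h)$, the endomorphism
$$D_\omega(g,g'):=f_\omega(g')-f_\omega(g)=2i\omega\,(\omega-g')^{-1}(g'-g)(\omega-g)^{-1}$$
is defined and selfadjoint for almost all $\omega$, and it has the same rank as $g'-g$. The second half of the next proof is a form of the classical cocycle identity for the Maslov index; see \cite{LV}.

\begin{lemma}\label{lemma:compare}
Let $g,g'\in\U(h)$, and $d:=\rk(g'-g)$. There is a list of $d$ types such that, for almost all $\omega$, the form $D_\omega(g,g')$ has a diagonalization whose non-zero entries have these types. If the type of $t_j$ is not in the list, then $\kappa^j_g=\kappa^j_{g'}$.
\end{lemma}

\begin{proof}
Write $D_\omega$ for $D_\omega(g,g')$. View $\omega$ first as an indeterminate, and extend the conjugation to $\K(\omega)$ by $\omega\mapsto\omega^{-1}$. Then $D_\omega$ is a Hermitian form of rank $d$ over $\K(\omega)$. Diagonalize it. This diagonalization can be specialized at almost every point of $\T$. At almost every such point, the value of a given non-zero polynomial of $\K[\omega]$ has the least of the valuations of its coefficients. So the valuation of each non-zero diagonal entry is constant for almost all $\omega$, which gives the list.

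Assume that the type of $t_j$ is not in the list. Then $\sg_j D_\omega=0$ outside a finite subset of $\T$. We enlarge this subset so that it contains the residues in $\T$ of the eigenvalues of $g$ and $g'$.

Take $\alpha\neq\beta$ in $\T$ outside this subset, and set $f:=f_\alpha(\beta)-f_\alpha$. This homography is real on $\T$, with a pole at $\alpha$ and a zero at $\beta$. It is therefore positive on one of the two arcs joining $\alpha$ to $\beta$, and negative on the other. Moreover, $1/f=cf_\beta+c'$ for some real numbers $c\neq 0$ and $c'$. With $S:=f(g)$ and $S':=f(g')$, we obtain
$$S-S'=D_\alpha\quad\text{and}\quad S^{-1}-S'^{-1}=-cD_\beta.$$
By Lemma \ref{lemma:inverse}, $\sg_j(S)=\sg_j(S')$. By Lemma \ref{lemma:calculus}, this means that $\kappa^j_g-\kappa^j_{g'}$ has the same sum over the two arcs. Its total sum is zero by \eqref{eq:kappa}, so its sum over each arc is zero. Taking small arcs, we conclude that $\kappa^j_g=\kappa^j_{g'}$.
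\end{proof}

An involution can be far from both $\id$ and $-\id$ in rank, so Lemma \ref{lemma:compare} says little about its effect at first sight. The key is to apply the lemma to the involution and to its opposite at the same time.

\begin{prop}\label{prop:key}
Let $g\in\U(h)$, and let $a\in\U(h)$ be an involution. For all but at most $\nu$ indices $j\in\{1,\dots,e\}$, we have
$$\kappa^j_{ag}=\kappa^j_g\quad\text{or}\quad\kappa^j_{-ag}=\kappa^j_g.$$
\end{prop}

\begin{proof}
Set $D^+_\omega:=D_\omega(g,ag)$ and $D^-_\omega:=D_\omega(g,-ag)$. Their ranks are $\rk(a-\id)$ and $\rk(a+\id)$, which add up to $n$. So the two lists given by Lemma \ref{lemma:compare} contain $n$ types in total, counted with multiplicities.

Next,
$$D^+_\omega-D^-_\omega=f(ag),\quad\text{where } f(X):=\frac{4i\omega X}{\omega^2-X^2}.$$
For almost all $\omega$, Lemma \ref{lemma:calculus} shows that this endomorphism is invertible. Together with \eqref{eq:kappa}, it also shows that $\sg_j(D^+_\omega-D^-_\omega)$ is odd for every $j$.

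The kernels of $D^+_\omega$ and $D^-_\omega$ therefore intersect trivially. Their dimensions add up to $n$, so they are complementary, and they are orthogonal for both forms. It follows that
$$\sg_j(D^+_\omega)-\sg_j(D^-_\omega)=\sg_j(D^+_\omega-D^-_\omega),$$
and hence this integer is odd. Thus, the type of each $t_j$ occurs an odd number of times in the two lists taken together.

Since $n=e+2\nu$, at most $\nu$ of these $e$ types occur more than once. A type that occurs only once is missing from one of the two lists, and Lemma \ref{lemma:compare} yields the conclusion for the corresponding index.
\end{proof}

\section{Special examples}\label{section:examples}

\subsection{Optimality when the anisotropic kernel is large}\label{section:optimal}

We keep the field and the form of Section \ref{section:field}.

\begin{prop}\label{prop:lower}
Let $z\in\T\smallsetminus\{\pm1\}$ and $k\geq 4$. If $g$ is $k$-reflectional in $\U(h)$, then
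$$e\leq (k-4)\,\nu+\rk(g-z\id).$$
\end{prop}

\begin{proof}
Write $g=a_1\cdots a_k$ with involutions $a_l$, and set $x:=a_{k-1}a_k$ and $y:=a_2a_1$. Then $yg=a_3\cdots a_{k-2}\,x$.

Apply Proposition \ref{prop:key} $k-4$ times, and use the second formula of \eqref{eq:kappa} with $z=-1$ to combine the signs. For all but at most $(k-4)\nu$ indices $j$, we find that $\kappa^j_x$ equals $\kappa^j_{yg}$ or $\kappa^j_{-yg}$. By Lemma \ref{lemma:compare}, $\kappa^j_{yg}=\kappa^j_{zy}$ for all but at most $\rk(g-z\id)$ indices.

If the claimed inequality failed, there would thus be an index $j$ and a sign $\eta$ such that
$$\kappa:=\kappa^j_x=\kappa^j_{\eta zy}.$$
Being products of two involutions, $x$ and $y$ are conjugate to their inverses. By \eqref{eq:kappa}, $\kappa$ is then invariant under both $\lambda\mapsto\bar\lambda$ and $\lambda\mapsto z^2\bar\lambda$, and hence under the rotation $\lambda\mapsto z^2\lambda$. As $\kappa$ is non-zero and has finite support, $z^2$ has finite order. This order divides $\sum_\lambda\kappa(\lambda)=1$, which contradicts $z^2\neq1$.
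\end{proof}

We now prove Theorem \ref{theo:main}(c), for $\SU(h)$ in all cases and for $\PSU(h)$ when $e\geq 2$. Remember that a product of fewer than four involutions is also $4$-reflectional.

For $\SU(h)$, take $g:=z\id$ with $z:=\exp(2i\pi/n)$. As $n\geq 3$, Proposition \ref{prop:lower} shows that $g$ needs at least $\lceil e/\nu\rceil+4=\lceil n/\nu\rceil+2$ involutions.

For $\PSU(h)$, take $z\in\T$ of infinite order and $g:=\Diag(z^{1-n},z,\dots,z)$, in a basis in which $h$ has the given diagonal form. Assume that the class of $g$ is $k$-reflectional, with $k\geq4$. The scalars of $\SU(h)$ are roots of unity, and all the roots of unity of $\K$ lie in $\T$. So each involution of $\PSU(h)$ lifts to the product of a root of unity with an involution of $\U(h)$. Hence $\zeta g$ is $k$-reflectional in $\U(h)$ for some root of unity $\zeta$. Since $\rk(\zeta g-\zeta z\id)=1$, Proposition \ref{prop:lower} gives $e\leq(k-4)\nu+1$. For $e\geq 2$, this excludes $k=4$ and yields
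$$k\geq\lceil(e-1)/\nu\rceil+4=\lceil(n-1)/\nu\rceil+2.$$

The form and both elements are defined over the quadratic extension $\C(t_1,\dots,t_e)/\R(t_1,\dots,t_e)$. The Witt index is still $\nu$ there, and the lower bounds hold a fortiori.

\subsection{Three involutions do not suffice in real unitary groups}

We prove the lower bound of Theorem \ref{theo:four}(b). Since $\PU(p,q)$ and $\PSU(p,q)$ are isomorphic, this also settles the case $e\leq 1$ of Theorem \ref{theo:main}(c), and completes the proof of that theorem.

For $p+q=3$ the result is due to Paupert and Will \cite{PW}, so we assume that $n=p+q\geq 4$. Let $x$ be a non-isotropic vector, and $\lambda\in\T$ have infinite order. Let $r$ multiply $x$ by $\lambda$ and fix $x^\bot$ pointwise. Assume that the class of $r$ is $3$-reflectional. After rescaling the lifts, $zr=a_1a_2a_3$ for some $z\in\T$ and some involutions $a_l\in\U(h)$. Taking determinants shows that $z$ has infinite order.

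Set $y:=a_2a_3=za_1r$, $E:=\Ker(y^2-z^2\id)$ and $\Pi:=\C x+\C a_1x$. The space $\Pi^\bot$ is stable under $a_1$, and $y$ agrees with $za_1$ on it. Hence $\Pi^\bot\subseteq E$, and $\dim E\geq n-2$. As $a_2ya_2=y^{-1}$, we have $a_2E=\Ker(y^2-\bar z^2\id)$. This space is orthogonal to $E$ and intersects it trivially. It follows that
$$n=4,\qquad E=\Pi^\bot,\qquad a_2E=\Pi,\qquad V=E\perp\Pi.$$

On the plane $\Pi$, the endomorphism $a_1r$ has a scalar square. It is not itself scalar, since it maps $x$ to $\lambda a_1x$. So its trace on $\Pi$ is zero. But this trace equals $(\lambda-1)\,h(x,a_1x)/h(x,x)$. Thus $x$ and $a_1x$ are orthogonal, and $h$ is definite on $\Pi$. As $E$ is isometric to $\Pi$, the form $h$ is definite, which is a contradiction. \qed

\subsection{Commutators and quaternionic forms}

It remains to prove Theorem \ref{theo:words}. Here we use a coarser invariant, which has the advantage of being almost multiplicative. The argument follows the classical use of bounded cocycles to estimate commutator lengths \cite{Milnor}, with ranks in place of absolute values. Commutator lengths in linear groups over skew fields were related to those of a smaller group by Gvozdevsky \cite{Gvozdevsky}.

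Let $\F$ and $h$ be as in Section \ref{section:field}, with $e=n-2\nu$. We now view $h$ as a form over $\mathbb{D}=\C\otimes_\R\F$ or $\mathbb{D}=\mathbb{H}\otimes_\R\F$, where $\mathbb{H}$ is Hamilton's algebra. The valuation extends to $\mathbb{D}$, with $v(\bar xx)=2v(x)$ and with values in $\Gamma$. Let $\mathbb{S}$ be the unit sphere of the residue algebra $\C$ or $\mathbb{H}$, and set $h_0:=\langle t_1,\dots,t_e\rangle$.

\begin{lemma}\label{lemma:residue}
The residues of the diagonal entries define a group homomorphism $\rho=(\rho_1,\dots,\rho_e):\U(h_0)\to\mathbb{S}^e$. Moreover, $\rho(g)$ has at most $\rk(g-1)$ coordinates different from $1$.
\end{lemma}

\begin{proof}
Let $g=(g_{jl})\in\U(h_0)$. In the identity $\sum_j t_j\bar g_{jl}g_{jl}=t_l$, the non-zero terms on the left have distinct types. Hence $g_{ll}$ is a unit whose residue lies in $\mathbb{S}$, and
$$2v(g_{jl})>v(t_l)-v(t_j)\quad\text{for } j\neq l.$$
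In particular, $v(g_{lj}g'_{jl})>0$ for $j\neq l$ and $g'\in\U(h_0)$. So $\rho$ is a homomorphism.

Let $x\neq0$ satisfy $gx=x$, and let $l$ be the index that minimizes $v(t_l\bar x_lx_l)$. The above inequalities give $v(g_{lj}x_j)>v(x_l)$ for $j\neq l$, so $\rho_l(g)=1$. Thus $g-1$ is injective on the span of the basis vectors whose index $j$ satisfies $\rho_j(g)\neq1$.
\end{proof}

Let $L_1$ and $L_2$ be maximal totally isotropic subspaces of $V$. By maximality, $L_2\cap L_1^\bot=L_2\cap L_1$. Hence $L_1^\bot\cap L_2^\bot$ maps onto $L_1^\bot/L_1$ with kernel $L_1\cap L_2$, and likewise onto $L_2^\bot/L_2$. This defines an isometry
$$\tau_{L_2,L_1}:L_1^\bot/L_1\longrightarrow L_2^\bot/L_2,$$
whose inverse is $\tau_{L_1,L_2}$. Given a third such subspace $L_3$, the maps $\tau_{L_3,L_2}\tau_{L_2,L_1}$ and $\tau_{L_3,L_1}$ agree on the image of $L_1^\bot\cap L_2^\bot\cap L_3^\bot$. This image has codimension at most $\nu$ in $L_1^\bot/L_1$.

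For $g\in\U(h)$, let $\phi(g):=\tau_{L,gL}\circ g$, an isometry of $L^\bot/L\simeq V_0$. Then
$$\phi(g)\phi(g')=\tau_{L,gL}\,\tau_{gL,gg'L}\circ gg'.$$
So $\phi(g)\phi(g')-\phi(gg')$ has rank at most $\nu$, and it vanishes if $gg'L=L$. Set $\Phi:=\rho\circ\phi$. By Lemma \ref{lemma:residue} and by induction on $k$, we obtain:
\begin{enumerate}[(i)]
\item $\Phi(g^{-1})=\Phi(g)^{-1}$ for all $g\in\U(h)$.
\item If $k\geq 2$ and $g=b_1\cdots b_k$ stabilizes $L$, then $\Phi(g)$ and $\Phi(b_1)\cdots\Phi(b_k)$ differ in at most $(k-2)\nu$ coordinates.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{theo:words}]
(a) Take $\mathbb{D}=\K$, so that $\mathbb{S}=\T$ is abelian. Let $z\in\T$ have infinite order, and choose $m\in\GL_\nu(\C)$ such that $g:=[m,z\id]$ has determinant $1$. The class of $g$ in $\PSU(h)$ is non-trivial. Assume that it is a product of $c$ values of $\mathbf{w}^{\pm1}$.

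Lift the letters, taking inverse lifts for inverse letters. This gives $\zeta g=b_1\cdots b_{lc}$ for some root of unity $\zeta$. As the exponent sums of $\mathbf{w}$ vanish, (i) shows that $\Phi(b_1)\cdots\Phi(b_{lc})=1$. On the other hand, every coordinate of $\Phi(\zeta g)$ equals $\zeta z\neq1$. By (ii), $e\leq(lc-2)\nu$, that is, $c\geq n/(l\nu)$.

(b) Take $\mathbb{D}=\mathbb{H}\otimes_\R\F$ and $g:=[I,\Diag(i,\dots,i)]$. If $a$ is an involution, then $\Phi(a)^2=1$ by (i), so $\Phi(a)\in\{\pm1\}^e$. Every coordinate of $\Phi(g)$ equals $i$. Hence, if $g$ is $k$-reflectional with $k\geq2$, then (ii) gives $e\leq(k-2)\nu$, that is, $k\geq n/\nu$.
\end{proof}

\end{document}
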